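# Deciding explosions on periodic sandpiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pour sand on one site of a stable periodic sandpile on the square lattice. Some backgrounds absorb any number of grains. Others *explode*: a finite number of grains makes every site topple forever. Levine asked whether an algorithm can tell the two apart. We prove that one can. A background explodes if and only if there is a convex polygon of slopes whose boundary satisfies a local condition, and the existence of such a polygon is decidable. The proof resembles in outline that of Perrot and Rémila for Kadanoff sandpiles. We first confine the shot vector to within a constant of a regular shape, and then use integrality to obtain exact statements. The disordered region around the source never has to be understood.

## 1 Introduction

A discrete dynamical system can have a finite description and a very simple rule, and still have a long-term behavior that no algorithm predicts. The sandpile of Bak, Tang and Wiesenfeld [1] is an example in dimension three, where periodic configurations with finitely many added grains simulate Turing machines [5]. In dimension two the limits of prediction are less clear. This paper is about the coarsest question that one can ask there: can a given periodic background be set off at all?

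### 1.1 Periodic sandpiles and explosions

A *configuration* is a map $c:\mathbb Z^2\to\mathbb N$. A site with at least four grains *topples* by sending one grain to each neighbor. The *shot vector*, or odometer, counts the topplings of each site. It does not depend on their order, and it is either finite everywhere or infinite everywhere. Write
$$\Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big).$$
The *least action principle* [9] states that the shot vector is finite if and only if some $u:\mathbb Z^2\to\mathbb N$ satisfies $c+\Delta u\le 3$. The shot vector is then such a function.

**Definition 1.** A *background* is a map $s:\mathbb Z^2\to\{0,1,2,3\}$ invariant under $\Lambda=m\mathbb Z^2$ for some $m\geq1$. It is *explosive* if the shot vector of $s+n\delta_0$ is infinite for some $n$.

### 1.2 Our result

The following theorem answers the question of Levine [12].

**Theorem 1.** *There is an algorithm which, given a background, decides whether it is explosive.*

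Simulation settles neither answer. Non-explosion concerns every $n$, and an avalanche that has not stopped yet may stop later.

Our method resembles in outline that of Perrot and Rémila [15]. They view the shot vector of a Kadanoff sandpile as the solution of a linear equation with a bounded, unknown perturbation. Linear algebra brings its differences within a constant of a uniform vector. A monotone argument on integers then makes them exactly uniform, with no need to describe the initial segment.

In the plane, the role of their uniform vectors is played by shot vectors that are linear plus periodic, which we call *facets* (Subsections 2.1 and 2.2). A linear bound leaves finitely many kinds of facets, and an integer descent selects the ones we need (Subsection 2.3). This leads to *traps*, which are polygons that the slope of a shot vector cannot leave (Subsection 2.4). We prove that a background is explosive exactly when it has a trap (Subsections 2.5 and 2.6), and that traps can be searched for (Subsection 2.7).

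### 1.3 The context

Fey, Levine and Peres [9] showed that density does not determine the answer. There are explosive backgrounds of mean height arbitrarily close to 2, and non-explosive ones of mean height arbitrarily close to 3. Bou-Rabee [3] gave further sufficient conditions for explosion. Sadhu and Dhar [16] found backgrounds with finite but unusually fast-growing avalanches.

Cairns [5] proved that three halting problems for periodic-plus-finite sandpiles are undecidable on $\mathbb Z^3$, and conjectured decidability in the plane. The closest work is that of Lupercio [13]. For a *given* finite addition on $\mathbb Z^2$, he proves that a finite shot vector is Presburger definable. Hence finiteness is semidecidable, and one can decide whether a given site topples. These results certify neither an explosion nor finiteness for all $n$.

We borrow several tools. Forts are the forbidden subconfigurations of Dhar [7]; we take their name, and the test for finite forts, from [13]. Real shot vectors are a form of chip-firing on metric graphs [10]. Infima of translates are used as in the theory of plane-like minimizers [4]. Our steps are analogous to the stable directions of bootstrap percolation, and Lemma 6 to its supercritical case [2]. Touching a shot vector with a smooth function is the viewpoint of Pegden and Smart [14].

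## 2 Analysis

We fix a background $s$ and put $D=3-s$. *Periodic* means $\Lambda$-periodic. Paths and components are for nearest neighbors. For $X\subset\mathbb R^2$, let $X^W$ be the set of points within distance $W$ of $X$. A set is *near* $X$ if it is contained in some $X^W$. A *polygon* is the convex hull of finitely many rational points. It may be a segment or a point, in which case it equals its boundary.

### 2.1 Real shot vectors

A function $u:\mathbb Z^2\to\mathbb R$ is *admissible* if
$$\sum_{y\sim x}\lceil u(y)-u(x)\rceil\le D(x)\qquad\text{for all }x.$$
For integer-valued $u$ this says $s+\Delta u\le3$.

Admissibility is preserved by minima, pointwise limits, $\Lambda$-translations, and the addition of a constant or of $q\cdot x$ with $q\in\mathbb Z^2$. It is also preserved by composition with a *rounding*, meaning a nondecreasing $g:\mathbb R\to\mathbb R$ with $g(a+1)=g(a)+1$.

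**Lemma 1.**

(a) *If $s$ is explosive, the increments of all bounded admissible functions along edges have a common bound.*

(b) *Suppose that there are a ball $Q$ centered at $0$ and a function $C$ such that $u(x)\ge\min_Qu-C(x)$ for all $x$ and all bounded admissible $u$. Then $s$ is explosive.*

*Proof.* (a) Suppose that $u$ is bounded and admissible, with $u(x)-u(y)\ge n$ for an edge $xy$. Then $w=\min(\lfloor u\rfloor,\lfloor u(x)\rfloor)$ satisfies $s+n\delta_x+\Delta w\le3$. If this occurs for all $n$, we may fix $x$ by periodicity.

Let $l=|x|_1$. Toppling along a shortest path from $x$ to $0$ gives a finitely supported integer function $f$ with $4^ln\,\delta_x+\Delta f\ge n\delta_0$. Take $w$ as above for $4^ln$ grains. Then $s+n\delta_0+\Delta(w-f)\le3$, and $w-f$ is bounded. So $s$ is not explosive.

(b) Suppose that the shot vector $u$ of $s+n\delta_0$ is finite. Then $w=\min(u,u(0))$ is bounded and admissible, and $\Delta w\le3-n\delta_0$. Let $G$ and $H$ vanish outside $Q$, with $-\Delta G=\delta_0$ and $-\Delta H=3$ in $Q$. The minimum principle gives
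$$w\ge\min_{\partial Q}w+nG-H\quad\text{on }Q,$$
where $\partial Q$ is the outer boundary. Since $G>0$ on $Q$, the hypothesis bounds $n$. ∎

### 2.2 Periodic facets

A *plane of slope* $p\in\mathbb R^2$ is a function $\psi$ such that $\varphi=\psi-p\cdot x$ is periodic. A *facet* is an admissible plane. Let $\mathcal P$ be the set of slopes of facets.

For a facet we have $\Delta\varphi\le3$, and $\Delta\varphi$ has sum zero on the torus $\mathbb Z^2/\Lambda$. Hence $|\Delta\varphi|\le3m^2$. Inverting the Laplacian of the torus gives
$$\max\varphi-\min\varphi\le C_0,\tag{1}$$
where $C_0$ is computable from $m$.

The *pattern* of a facet is the function $k(x,y)=\lceil\psi(y)-\psi(x)\rceil$ on directed edges. By (1), there are finitely many patterns up to the addition of integer linear functions to $\psi$. The *cell* of $k$ is the set of slopes of the planes satisfying
$$\psi(y)-\psi(x)\le k(x,y)\qquad\text{for all }x\sim y.\tag{2}$$
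All solutions of (2) are admissible, and they are closed under both minimum and maximum.

Cells are computable polygons, and $\mathcal P$ is their locally finite, $\mathbb Z^2$-periodic union. The slopes of the facets with pattern exactly $k$ are likewise described by finitely many rational linear inequalities, some of them strict.

**Lemma 2.** *Let $u_j$ be admissible, with $u_j\ge p\cdot x$ on balls centered at $x_j$ whose radii tend to infinity. If $u_j(x_j)-p\cdot x_j$ is bounded, then $p\in\mathcal P$.*

*Proof.* After translating and adding constants, we may assume that $x_j$ is bounded. Admissibility and the lower bound propagate upper bounds from each site to its neighbors. So a subsequence converges to an admissible $w\ge p\cdot x$. The function $\inf_{\lambda\in\Lambda}(w(x+\lambda)-p\cdot\lambda)$ is a facet of slope $p$. ∎

Fix a facet $\psi$ of slope $p$. An edge is *tight* if the increment of $\psi$ along it is an integer, that is, if $k(x,y)+k(y,x)=0$. The *slack* at $x$ is
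$$d(x)=D(x)-\sum_{y\sim x}k(x,y)\ge0.$$
Let $\eta\in(0,1]$ be at most the distance from every non-integer increment of $\psi$ to $\mathbb Z$.

For a function $\chi$, let $\nu_\chi(x)$ count the tight edges $xy$ with $\chi(y)>\chi(x)$. If all increments of $\chi$ have modulus less than $\eta$, then
$$\sum_{y\sim x}\big\lceil(\psi+\chi)(y)-(\psi+\chi)(x)\big\rceil=D(x)-d(x)+\nu_\chi(x).\tag{3}$$

**Definition 2.**

- A set $A$ *holds* at $x\in A$ if at most $d(x)$ tight edges join $x$ to the complement of $A$. A *fort* is a nonempty set that holds at all its sites. The facet is *recurrent* if it has no finite fort.
- A vector $e\ne0$ is a *step* if some plane $\chi$ of slope $e$ has $\nu_\chi\le d$ everywhere. It is *forced* if some plane $\chi$ of slope $e$ has $\nu_\chi>d$ everywhere.
- The facet *guards* $\theta\neq0$ if it is recurrent and $e\cdot\theta\ge0$ for every step $e$.

These notions depend only on the pattern, and are unchanged by adding an integer linear function. Unions, $\Lambda$-translates and components of forts are forts.

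There are finitely many periodic choices of the tight edges along which $\chi$ may increase. So the steps, together with $0$, form a computable finite union of closed rational polyhedral cones.

A *strategy* is a periodic choice of $d(x)+1$ tight edges leaving each site $x$. It *forces* $e$ if some plane of slope $e$ increases strictly along all chosen edges. By the usual potential criterion, this means that every directed cycle of chosen edges on the torus has a displacement $z$ with $e\cdot z>0$. So the forced vectors form a finite union of open rational polyhedral cones.

**Lemma 3.**

(a) *Let $u$ be admissible and $f=u-\psi$. If $f(y)>f(x)-\eta$ for all $y\sim x$, then every set $\{f\le c\}$ containing $x$ holds at $x$.*

(b) *If $e$ is rational and a fort $A$ satisfies $\{e\cdot x\le-c\}\subset A\subset\{e\cdot x\le c\}$, then $e$ is a step.*

(c) *The vector $e$ is forced if and only if $e\cdot x$ is unbounded above on every fort.*

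(d) *For small $\varepsilon>0$, we have $p+\varepsilon e\in\mathcal P$ if $e$ is a step, and $p+\varepsilon e\notin\mathcal P$ if $e$ is forced.*

*Proof.* (a) We have $\lceil u(y)-u(x)\rceil\ge k(x,y)$ for every neighbor $y$. The inequality is strict when $xy$ is tight and $f(y)>f(x)$. Sum over $y$.

(b) The function $\chi(x)=\min\{e\cdot\lambda:\lambda\in\Lambda,\ x\in A+\lambda\}$ is a plane of slope $e$. Its sublevel sets are unions of translates of $A$, hence forts.

(c) If a set holds at $x$, it contains the end of one of the edges that a strategy chooses at $x$. When the strategy forces $e$, we can therefore walk inside any fort with $e\cdot x\to\infty$.

Conversely, a site with at most $d(x)$ tight edges is a fort by itself, so assume there is none. Consider the following game on the torus. At $x$, the maximizer offers $d(x)+1$ tight edges. The minimizer follows one of them, say $xy$, and pays $e\cdot(y-x)$. In a finite mean-payoff game both players have positional strategies that are optimal from every position [8].

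If all values are positive, the maximizer's strategy forces $e$. Otherwise, from some site, the minimizer's strategy makes all accessible cycles nonpositive. The sites of $\mathbb Z^2$ accessible under it form a fort on which $e\cdot x$ is bounded above.

(d) Apply (3) to $\varepsilon\chi$. For a step, $\psi+\varepsilon\chi$ is a facet. For a forced vector, it violates admissibility at every site. A facet $\psi'$ of the same slope would then violate it at a minimum of the periodic function $\psi'-\psi-\varepsilon\chi$. ∎

### 2.3 From a bounded descent to an exact structure

Lowering a fort preserves admissibility. By (1) and integrality, repeated lowering must stop or cycle, and both outcomes are useful.

**Lemma 4.** *Let $p\in\mathcal P$ be rational and let $\mathcal C$ be a closed convex cone. There is a facet of slope $p$ such that either*

- *no fort is near $\mathcal C$, or*
- *every rational $e\neq0$ with $e\cdot x\le0$ on $\mathcal C$ is a step.*

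*Proof.* Choose $M\ge1$ with $Mp\in\mathbb Z^2$. Round a facet of slope $p$ by $a\mapsto\lfloor Ma\rfloor/M$, and call the result $\psi_0$. As long as $\psi_i$ has a fort $A_i$ near $\mathcal C$, put
$$\psi_{i+1}=\psi_i-\tfrac1M\mathbf 1_{A_i+\Lambda}.$$
This is a facet, because the only ceilings that increase are those of tight edges leaving the fort $A_i+\Lambda$. If the process stops, the first alternative holds.

Otherwise, (1) gives $\psi_b=\psi_a-c$ for some $a<b$ and $c>0$. Given $e$, put
$$A_i'=\bigcup\{A_i+\lambda:\lambda\in\Lambda,\ e\cdot\lambda\le-r_i\}.$$
Since $e\cdot x$ is bounded above on $A_i$, there is a strip around $e\cdot x=-r_i$, of width independent of $r_i$, such that $A_i'$ is empty above it and equals $A_i+\Lambda$ below it.

Choose $r_a<\dots<r_{b-1}$ far apart, and put $w=\psi_a-\frac1M\sum_{a\le i<b}\mathbf 1_{A'_i}$. Around each site, $w$ agrees with some $\psi_i-\frac1M\mathbf 1_{A_i'}$, so it is admissible. The difference $w-\psi_a$ is $0$ for large $e\cdot x$, and takes its minimum $-c$ for very negative $e\cdot x$. By Lemma 3(a) and (b), $e$ is a step of $\psi_a$. ∎

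The next two lemmas use planarity. They are proved in Appendix A.

**Lemma 5.** *Let $\psi$ be recurrent, and let $e\ne0$ be rational and neither a step nor forced. There is a rational $\theta$ with $e\cdot\theta<0$ such that:*

(a) *some fort is near $\mathbb R\theta$, and both normals to $\theta$ are steps;*

(b) *there are a finite set $F$, and a set $Z_1$ near $\mathbb R_+\theta$ containing an infinite simple path, such that any set that avoids $F$ and holds at its sites in $Z_1$ avoids $Z_1$.*

**Lemma 6.** *Suppose that $\psi$ guards a rational $\theta$. There is $W$ with the following property. Let $I$ be a segment or a half-line of direction $\theta$. Let $A$ have a site on $I$, hold at all its sites in $I^W$, and have no site within distance $W$ of an endpoint of $I$. Then $I$ is a half-line and $A\cap I^W$ contains a fort.*

### 2.4 Traps

A slope $q\ne0$ is a *stop* if $q\notin\mathcal P$, or if some facet of slope $q$ has no fort near the line $q^\perp$. A slope $p$ is *exposed* if no stop lies strictly between $0$ and $p$. In particular, $0$ is exposed.

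Let $B$ be a polygon containing $0$. For $p\in\partial B$, the cone of inner normals is
$$\Sigma_p=\{\theta:(q-p)\cdot\theta\ge0\text{ for all }q\in B\}.$$
Note that $p\cdot\theta\le0$ on $\Sigma_p$. A nonzero $\theta\in\Sigma_p$ is *safe* if $p\cdot\theta<0$ or if $p$ is not exposed.

**Definition 3.** A polygon $B\ni0$ is a *trap* if every $p\in\partial B\cap\mathcal P$ satisfies at least one of the following conditions.

- **(S)** All points of $\mathcal P$ in some neighborhood of $p$ belong to $B$.
- **(G)** For some safe rational $\theta\in\Sigma_p$, some facet of slope $p$ guards $\theta$ or $-\theta$.

**Theorem 2.** *A background is explosive if and only if it has a trap.*

For example, take $m=1$. If $s\equiv3$, then $\mathcal P=\mathbb Z^2$ and $\{0\}$ is a trap.

If $s\equiv2$, then $\mathcal P$ consists of the points with an integer coordinate. For a facet of slope $(a,0)$, two adjacent columns form a fort, so every such slope is exposed. The vectors $\pm(1,0)$ are steps, so only vertical directions can be guarded, and these are not safe. The rightmost point of $B$ on the horizontal axis therefore fails both conditions. There is no trap, in agreement with [9].

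### 2.5 A trap forces an explosion

**Proposition 1.** *Let $B$ be a trap and $h(x)=\min_{q\in B}q\cdot x$. There is $R$ such that every bounded admissible $u$ satisfies*
$$u(x)\ge\min_{|z|\le R^2}u(z)+h(x)-R\qquad\text{for all }x.\tag{4}$$
*In particular, $s$ is explosive.*

We touch $u$ from below by a smoothed version of $h$. Around the contact point, $u$ is within a constant of a facet. Integrality turns this approximate contact into a set that holds exactly, and Lemma 6 carries that set back to the central ball. We never look at the structure of $u$ in the core of that ball.

*Proof.* The last assertion follows from (4) and Lemma 1(b). Suppose that (4) fails for each $R=j$, with a function $u_j$. We pass to subsequences freely.

**Reduction to one slope.** Put
$$\Psi_j(x)=\min_{q\in B}\big(q\cdot x+\tfrac j2|q|^2\big),$$
so that $h\le\Psi_j\le0$. Normalize $u_j$ by $\inf(u_j-\Psi_j)=0$. Then $u_j-\Psi_j>j$ on the ball of radius $j^2$. Choose $x_j$ with $u_j(x_j)-\Psi_j(x_j)\le1$.

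Let $p_j$ attain the minimum defining $\Psi_j(x_j)$, and put $z_j=-jp_j$. Optimality says that $(q-p_j)\cdot(x_j-z_j)\ge0$ for $q\in B$. Since $|x_j|>j^2$, for large $j$ we have $x_j\ne z_j$. Hence $p_j\in\partial B$ and $x_j-z_j\in\Sigma_{p_j}$.

Let $p_j\to p$ and write $\Sigma=\Sigma_p$. As $B$ is a polygon, $\Sigma_{p_j}\subset\Sigma$ for large $j$. Completing the square gives
$$\Psi_j(z_j+y)-\Psi_j(z_j)=\min_{q\in B}\big(q\cdot y+\tfrac j2|q-p_j|^2\big).$$
The right side equals $p\cdot y$ at $y=x_j-z_j$. At $y=y'+b$ with $y'\in\Sigma$, it is at least $p\cdot y'+p_j\cdot b-|b|^2/2j$.

Translate by a vector of $\Lambda$ within distance $m$ of $z_j$, and add a suitable constant. The resulting bounded admissible functions, still denoted by $u_j$, satisfy:

1. for each $W$, we have $u_j\ge p\cdot x$ on $\Sigma^W$ when $j$ is large;
2. $u_j(x_j)\le p\cdot x_j+2$ for some $x_j\in\Sigma^m$;
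3. $u_j(x)\to\infty$ for each fixed $x$.

By Lemma 2, $p\in\mathcal P$. So $p$ satisfies (S) or (G).

Call a sequence of sets $X_j\subset\Sigma$ *low* if, for some $W$, the infimum of $u_j-p\cdot x$ on $X_j^W$ is bounded along a subsequence. A single set is regarded as a constant sequence. Thus $\Sigma$ is low and $\{0\}$ is not. We shall show that $\{0\}$ is low.

**Claim 1.** *Let $(X_j)$ be low and let $\psi$ be a facet of slope $p$. Along a subsequence, there are $c$ and $W_0$ such that, for each $W$ and all large $j$, the set $A_j=\{u_j-\psi\le c\}$ meets $X_j^{W_0}$ and holds at its sites in $X_j^W$.*

By diagonal extraction, the limit $\mu(W)=\lim_j\inf_{X_j^W}(u_j-\psi)$ exists and is finite for all large integers $W$. It is nonincreasing in $W$, and bounded below by property 1. Let $\mu$ be its limit and $c=\mu+\eta/3$. Choose $W_0$ with $\mu(W_0)<c$. For large $j$ we have $u_j-\psi>\mu-\eta/3$ on $X_j^{W+1}$. Lemma 3(a) proves the claim.

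Since $u_j$ is bounded, $p\cdot x$ is bounded below on each $A_j$, with a bound depending on $j$.

**Claim 2.** *If $p$ is not exposed then, for each $W$, the set $A_j\cap\Sigma^W$ is finite for large $j$.*

Suppose not. Along a subsequence, these sets go to infinity inside strips of a direction $t\in\Sigma$ with $p\cdot t=0$. The segment $[0,p]$ then lies in an edge of $B$, so we may take $t\in\Lambda$. The function
$$w_j(x)=\liminf_{i\to\infty}u_j(x+it)$$
is bounded, admissible and $t$-invariant.

A strip contains finitely many sites modulo $t$. So there are $x_j'\in\Sigma^W$ with $w_j(x'_j)-p\cdot x_j'$ bounded above. For each $L$ and large $j$, property 1 gives $w_j\ge p\cdot x$ on the band $0\le p\cdot(x-x_j')\le L$.

Let $q=\alpha p$ be a stop, with $0<\alpha<1$, and let $\psi'$ be any plane of slope $q$. Minimize $w_j-\psi'$ over the half-plane $p\cdot(x-x_j')\le L$. The minimum is attained on a set $M_j$ near $q^\perp$, because the function is $t$-invariant and tends to $+\infty$ as $p\cdot x\to-\infty$.

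On the band, $w_j-\psi'$ exceeds its value at $x_j'$ by at least $(1-\alpha)\,p\cdot(x-x'_j)-O(1)$. Hence $p\cdot(x-x_j')$ is bounded above on $M_j$, independently of $j$ and $L$.

Taking $\psi'=q\cdot x$ and letting $L\to\infty$, Lemma 2 gives $q\in\mathcal P$. Taking any facet $\psi'$ of slope $q$ and $L$ large, Lemma 3(a) shows that $M_j$ is a fort of $\psi'$. So $q$ is not a stop. This contradiction proves the claim.

**The case (S).** Let $\theta\in\Sigma$ be rational and nonzero. By Lemma 3(d), every step $e$ of every facet of slope $p$ has $e\cdot\theta\ge0$. In particular $-\theta$ is never a step. Lemma 4 with $\mathcal C=\mathbb R_+\theta$ therefore gives
$$\text{a facet of slope }p\text{ that guards }\theta\text{ and has no fort near }\mathbb R_+\theta.\tag{5}$$
If $p$ is irrational, apply this argument at a nearby rational point of the same edge, where (S) holds and the same patterns occur.

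Apply Claim 1 and Lemma 6 with this facet, shifting the half-line by at most $W_0$ so that it meets $A_j$. We find that if a sequence of half-lines of direction $\theta$ is low, then so is the sequence of their endpoints.

The cone $\Sigma$ is a finite union of cones spanned by at most two rational vectors. So some sequence $a_j\theta_1+\mathbb R_+\theta_2$ is low, with $a_j\ge0$ and rational nonzero $\theta_1,\theta_2\in\Sigma$. Then the points $a_j\theta_1$ are low, so $\mathbb R_+\theta_1$ is low, and so $\{0\}$ is low.

**The case (G).** Let $\theta$ be the safe direction. It suffices to show that $\mathbb R_+\theta$ is low. Indeed, apply Claim 1 to this ray and the guarding facet. The set $A_j\cap(\mathbb R_+\theta)^W$ is finite, either because $p\cdot\theta<0$ or by Claim 2. Apply Lemma 6 to a long segment, shifted as before and oriented in the guarded direction. It shows that $A_j$ has a site within bounded distance of $0$.

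If $\Sigma$ is a ray, there is nothing more to prove. If it is a line, both of its directions are safe, and we choose the sign of $\theta$ so that the ray is low.

There remains the case of a vertex. The ray $\mathbb R_+\theta$ divides $\Sigma$ into two sectors, and one of them is low. Call it $X$. Its other side is $\mathbb R_+t$, where $t$ is normal to an edge at $p$. Let $n$ be a rational vector pointing from $p$ along this edge. Then $n\cdot t=0$, and $n\cdot x\ge0$ on $X$. Say that the edge is *critical* if $p$ is exposed and $p\cdot t=0$. In that case $n$ is a positive multiple of $-p$.

We first find a facet $\psi$ of slope $p$ and a plane $\chi$ of slope $n$ such that one of the following holds.

- (i) $\nu_\chi>d$ everywhere.
- (ii) For all small $\delta>0$, the plane $\psi+\delta\chi$ is a recurrent facet. If the edge is critical, it also has no fort near $\mathbb R_+t$.

Suppose that $p+\delta n\notin\mathcal P$ for small $\delta>0$. Then no facet of slope $p$ has the step $n$. Lemma 4 with $\mathcal C=\{n\cdot x\le0\}$, followed by Lemma 3(c), gives (i).

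Otherwise, $p+\delta n$ lies in $\mathcal P$ and satisfies (S) or (G) for all small $\delta>0$. Either condition provides a recurrent facet. On a critical edge, $p+\delta n$ has no safe direction, so it satisfies (S), and we use the facet given by (5) for the direction $t$.

Take a sequence $\delta\to0$ along which these facets have the same pattern and, up to constants, converge to a facet $\psi$. Write one of them as $\psi+\delta_1\chi$. The inequalities $k-1<\psi'(y)-\psi'(x)\le k$ that define a pattern are convex in $\psi'$. So $\psi+\delta\chi$ has this same pattern for $0<\delta\le\delta_1$, which gives (ii).

Now apply Claim 1 to $X$ and $\psi$, and suppose that $\mathbb R_+\theta$ is not low. Fix a large $W$. For large $j$, the set $A=A_j\cap X^W$ avoids $(\mathbb R_+\theta)^{W+1}$.

If $p$ is not exposed, $A$ is finite by Claim 2. If $p$ is exposed, then $p\cdot\theta<0$. As $p\cdot x$ is bounded below on $A$, the set $A$ is then finite, unless the edge is critical, in which case it is near $\mathbb R_+t$. In all cases $\chi$ is bounded above on $A$. Its values are discrete, so it attains its maximum on a set $A'\subset A$.

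Since $A$ meets $X^{W_0}$, the quantity $n\cdot x$ is bounded below on $A'$ independently of $W$. Also $A'$ avoids $(\mathbb R_+\theta)^{W+1}$. For large $W$, all neighbors of $A'$ therefore lie in $X^W$, and $A$ holds at every $x\in A'$.

A neighbor of such an $x$ with a larger value of $\chi$ lies outside $A$. Thus $\nu_\chi(x)\le d(x)$, which excludes (i).

In case (ii), the facet $\psi+\delta\chi$ has slack $d-\nu_\chi$ by (3). Its tight edges are the tight edges of $\psi$ along which $\chi$ is constant. Any such edge that leaves $A'$ also leaves $A$, so at most $d(x)-\nu_\chi(x)$ of them leave $A'$ at $x$. Hence $A'$ is a fort of $\psi+\delta\chi$, contrary to (ii). So $\mathbb R_+\theta$ is low. ∎

### 2.6 An explosion builds a trap

A function is *reachable* if, on every finite set, it agrees with some bounded admissible function. For $t\in\Lambda\setminus\{0\}$, it is *$t$-reachable* if, on every strip parallel to $t$, it agrees with some bounded, admissible, $t$-invariant function. We use the same words for the slope of such a facet. A $t$-reachable slope is reachable and orthogonal to $t$.

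Both classes of functions are closed under minima, addition of constants, $\Lambda$-translations and roundings. They are also closed under the following operations.

- *Surgery.* A reachable function may be replaced by an admissible function that differs from it on a finite set. A $t$-reachable function may be replaced by a $t$-invariant admissible function that differs from it in a strip parallel to $t$. To see this, make the same replacement in a bounded function that agrees with it on a larger set.
- *Limits.* Let $w_j\to w$, and let $F$ be the finite set or strip. Then $w(F)$ is finite. Rounding to the nearest point of $w(F)+\mathbb Z$ turns $w_j$ into $w$ on $F$ when $j$ is large.

**Remark 1.** The descent in Lemma 4 preserves reachability when $\mathcal C=\{0\}$, since $\psi_{i+1}$ is the infimum of the functions $\psi_i-\frac1M\mathbf 1_{A_i+\lambda}$. Likewise it preserves $t$-reachability when $\mathcal C=\mathbb Rt$, after replacing $A_i$ by $A_i+\mathbb Zt$.

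**Lemma 7.**

(a) *Suppose that $p=0$, or that $p$ lies strictly between two $t$-reachable slopes, or that $p$ is interior to the convex hull of finitely many reachable slopes. Then all facets of slope $p$, and all points of the cells containing $p$, are reachable. In the first two cases, those of these points that are orthogonal to $t$ are $t$-reachable, with $t$ arbitrary if $p=0$.*

(b) *Let $B$ have reachable vertices, and let $\psi$ be a reachable facet of slope $p\in\partial B$. Suppose that for every nonzero $\theta\in\Sigma_p$ some step $e$ has $e\cdot\theta<0$. Then $p$ is interior to the convex hull of $B$ and finitely many reachable slopes lying in cells through $p$.*

(c) *If a $t$-reachable facet of slope $p\neq0$ has the step $p$, then $(1+\varepsilon)p$ is $t$-reachable for small $\varepsilon>0$.*

(d) *A rational exposed slope $p\ne0$ is $t$-reachable for every nonzero $t\in\Lambda$ orthogonal to $p$.*

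*Proof.* (a) Let $w$ be admissible with $w-p\cdot x$ bounded. We show that $w$ is reachable. If $p=0$, it is bounded.

In the other cases, let $T$ be the minimum of the given facets. Then $T-p\cdot x$ tends to $-\infty$ away from the line $\mathbb Rt$ in the second case, and away from $0$ in the third. For large $c$, the function $\min(T+c,w)$ equals $w$ on a prescribed strip or finite set, and equals $T+c$ outside a larger one. Paste it into a bounded admissible function that agrees with $T+c$ on a still larger one. The result is bounded and admissible. In the first two cases this also shows that $w$ is $t$-reachable if it is $t$-invariant.

Now let $\psi,\psi'$ be planes of slopes $p,p'$ satisfying the same system (2). The function
$$w=\max\big(\psi-c,\ \min(\psi',\psi+c)\big)$$
satisfies (2), and $w-p\cdot x$ is bounded. It tends to $\psi'$ as $c\to\infty$. It is $t$-invariant if $p$ and $p'$ are orthogonal to $t$.

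(b) Let $e_1,\dots,e_l$ be generators of the cones of steps, with corresponding planes $\chi_i$. For any constants $c_i$, the function $g=\max(0,\min_i(\chi_i+c_i))$ has $\nu_g\le d$. By (3), $\psi+\varepsilon g$ is admissible for small $\varepsilon$, independently of the $c_i$.

Let $T$ be the minimum of reachable facets whose slopes are the vertices $v$ of $B$. The functions $\min(T+c,\psi+\varepsilon g)$ and $\min(T+c,\psi)$ differ only on a set where all $e_i\cdot x$ and all $(v-p)\cdot x$ are bounded below. By hypothesis this set is bounded. So the first function is reachable, by surgery.

Take $c_i$ large, and the other constants much larger. This function then equals $\psi+\varepsilon(\chi_i+c_i)$ on a prescribed finite set. Hence each $p+\varepsilon e_i$ is reachable, and for small $\varepsilon$ it lies in a cell through $p$. The hypothesis says that $p$ is interior to the convex hull of these slopes and $B$.

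(c) Let $\chi$ be a plane for the step $p$. The function $\min(c,\psi+\varepsilon\max(0,\chi+c'))$ is $t$-invariant and differs from $\min(c,\psi)$ only in a strip. Use surgery and let the constants grow, as in (b).

(d) The segment $[0,p]$ lies in $\mathcal P$. Subdivide it at rational points $0=p_0,\dots,p_l=p$ so that each piece lies in a cell. By (a), $p_1$ is $t$-reachable.

Suppose that $p_i$ is $t$-reachable, with $0<i<l$. It is not a stop, so the first alternative of Lemma 4 with $\mathcal C=\mathbb Rt$ is impossible. By Remark 1, some $t$-reachable facet of slope $p_i$ has the step $p_i$. By (c) and (a), $p_{i+1}$ is $t$-reachable. ∎

**Proposition 2.** *If $s$ is explosive, it has a trap with reachable vertices. This trap is obtained from $\{0\}$ by finitely many operations, each of which replaces $B$ by the convex hull of $B$ and the cells through a point of $B$.*

*Proof.* We maintain the following invariant: the vertices of $B$ are reachable, and if $B$ is a segment orthogonal to $t$, they are $t$-reachable. Throughout, $t$ denotes a primitive vector of $\Lambda$.

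Suppose that $B$ is not a trap. The points of $\partial B\cap\mathcal P$ that fail both (S) and (G) form a finite union of points and intervals with rational ends. Choose a rational one, $p$. We shall show that one of three things happens:

- $p=0$;
- $p$ lies strictly between two $t$-reachable slopes, for some $t$;
- Lemma 7(b) applies at $p$.

By Lemma 7(a), adding the cells through $p$ then preserves the invariant; in the third case the new polygon is two-dimensional. The polygon grows because (S) fails. Reachable slopes are bounded by Lemma 1(a), and only finitely many cells meet a bounded set. So the process ends with a trap.

Assume from now on that $p\neq0$.

*Case 1: $p$ is not $t$-reachable for any $t\in\Sigma_p$.* By the invariant and Lemma 7(a), $B$ is two-dimensional. By Lemma 7(d), every nonzero $\theta\in\Sigma_p$ is safe.

Apply Lemma 4 with $\mathcal C=\{0\}$, starting from a reachable facet if $p$ is a vertex. The resulting facet $\psi$ is recurrent, or has all nonzero rational vectors as steps. Since (G) fails, for each nonzero $\theta\in\Sigma_p\cup(-\Sigma_p)$ there is a step $e$ with $e\cdot\theta<0$. This includes irrational $\theta$, because all the cones involved are rational.

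If $p$ is a vertex, $\psi$ is reachable by Remark 1. Otherwise one of these steps points into the interior of $B$. The corresponding facets $\psi+\varepsilon\chi$ are reachable by Lemma 7(a), and so is their limit $\psi$. In both situations Lemma 7(b) applies.

*Case 2: $p$ is $t$-reachable for some $t\in\Sigma_p$.* Apply Lemma 4 with $\mathcal C=\mathbb Rt$ to obtain a $t$-reachable facet $\psi$. If $p$ is a step of $\psi$, we conclude by Lemma 7(c). Otherwise $\psi$ has no fort near $\mathbb Rt$, and in particular it is recurrent.

Suppose that Lemma 7(b) does not apply. Then $\psi$ guards some rational $\theta\in\Sigma_p$. Since (G) fails, $p\cdot\theta=0$, so $\theta$ is parallel to $t$. There are three possible positions for $p$.

- *$B$ is a segment and $p$ is not an endpoint.* Then $p$ lies strictly between two $t$-reachable slopes, as required.
- *$p$ is a vertex.* Every step, and every vector of $B-p$, has a nonnegative product with $\theta$. Those with product zero are nonpositive multiples of $p$. All these cones are finitely generated. So, for small rational $\varepsilon>0$, the vector $\theta-\varepsilon p$ lies in $\Sigma_p$ and is guarded. It is safe, so (G) holds, a contradiction.
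- *$B$ is two-dimensional and $p$ is interior to an edge.* Let $e$ be rational with $e\cdot\theta<0$. It is not a step. If it were not forced, Lemma 5(a) would give a fort near a line whose two normals are steps. That line would be parallel to $\theta$, which we have excluded. So $e$ is forced. By Lemma 3(d), no cell through $p$ enters the half-plane $(q-p)\cdot\theta<0$. Thus (S) holds, a contradiction. ∎

Propositions 1 and 2 prove Theorem 2.

### 2.7 Thin traps to complete the proof

We can compute a $\mathbb Z^2$-periodic, locally finite arrangement $\mathcal A$ of rational lines with the following property. Each cell, and the set of slopes of each pattern, is a union of relatively open faces of $\mathcal A$. We include the coordinate axes among the lines. Let $N$ be a common denominator for the vertices of $\mathcal A$.

The following lemma is proved in Appendix B.

**Lemma 8.** *Given a primitive $r\in\mathbb Z^2$, one can decide whether some trap has its vertices in $\frac1N\mathbb Z^2$ and lies in the strip $|p\cdot r|\le5$.*

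*Proof of Theorem 1.* Suppose that $s$ is explosive, and let $B$ be the trap of Proposition 2. Its vertices lie in $\frac1N\mathbb Z^2$.

Inequality (4) passes from bounded admissible functions to reachable facets. So every trap contains every reachable slope. In particular, every trap contains $B$.

We claim that the interior of $B$ contains no nonzero integer point. Suppose that $q$ is such a point, put $B'=B\cap(B-q)$, and let $p\in\partial B'\cap\mathcal P$.

- If $p\in\partial B$ satisfies (G) for $B$, it does so for $B'$.
- If $p+q\in\partial B$ satisfies (G) with a direction $\theta$, subtract $q\cdot x$ from the guarding facet. We have $p\cdot\theta<0$ because $0$ is interior to $B-q$. So $p$ satisfies (G) for $B'$.
- Otherwise, $\mathcal P$ lies in both $B$ and $B-q$ in a neighborhood of $p$, so (S) holds.

Hence $B'$ is a trap, and $B\subset B-q$. This is impossible, which proves the claim.

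Hurkens [11] proved that a planar convex body with no integer point in its interior has lattice width at most $1+2/\sqrt3$. If $B$ is two-dimensional, apply this to $\frac12(B-(1,0))$. Since $0\in B$, we obtain a primitive $r$ with $|p\cdot r|\le5$ on $B$.

By its construction, a two-dimensional $B$ contains two non-parallel sides of cells. Their vectors $a,b$ belong to a computable finite set, and $|a\cdot r|,|b\cdot r|\le10$. This leaves a computable finite set of possibilities for $r$. If $B$ is a segment, take $r$ normal to a cell that spans its direction. If $B=\{0\}$, take $r=(1,0)$.

The algorithm applies Lemma 8 to each of these finitely many vectors $r$. It answers "explosive" if and only if it finds a trap. We have shown that it finds one when $s$ is explosive, and Proposition 1 gives the converse. ∎

## 3 Concluding discussion

Explosion is an obstruction in the plane of slopes. To absorb more and more grains, a shot vector must become steeper and steeper, and a trap prevents this. The proof also identifies the obstruction: on an explosive background, the convex hull of the reachable slopes is a rational polygon, and it is the smallest trap.

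As in [15], ignoring the disordered region is what makes the analysis possible, and it also limits the conclusion. We do not compute the least $n$ for which an explosion occurs. Deciding whether a *given* finite addition has a finite shot vector [5, 13] therefore remains open on explosive backgrounds. We have not tried to bound the running time of the algorithm.

The dimension enters through the crossing of paths in Lemmas 5 and 6, and through the geometry of polygons. We do not know whether Theorem 1 holds on $\mathbb Z^3$.

## Appendix A. Forts along a guarded direction

*Proof of Lemma 5.* Start with the half-plane $e\cdot x>0$ burnt. Burn a site $x$ whenever more than $d(x)$ tight edges join it to burnt sites. The set $A$ of sites that never burn holds at all its sites, and it contains every fort lying in $e\cdot x\le0$. By Lemma 3(c), it is nonempty.

By maximality, $A+\lambda\subset A$ whenever $\lambda\in\Lambda$ and $e\cdot\lambda\le0$. So $A$ agrees with the periodic fort $Y=A+\Lambda$ on some half-plane $e\cdot x\le-c$, with $c\geq 0$. Since $e$ is not a step, Lemma 3(b) shows that the complement $Z$ of $Y$ is nonempty.

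Every burnt site is joined to the initial half-plane by a burnt path. So $Z$ has components on which $e\cdot x$ has arbitrarily large oscillation. The components of $Y$ are forts, hence infinite.

A component of a periodic set that has more than $m^2$ sites contains two sites congruent modulo $\Lambda$. It therefore contains a bi-infinite periodic path. Two such paths with non-parallel periods meet. Since $Y$ and $Z$ are disjoint, all such paths in either set have a common rational direction $\theta$. Their translates confine every component of $Y$ and of $Z$ to a strip of bounded width parallel to $\theta$. It follows that $e\cdot\theta\ne0$, and we orient $\theta$ so that $e\cdot\theta<0$.

(a) A component $Y_0$ of $Y$ is a fort near $\mathbb R\theta$, and it separates the two sides of its strip. Let $U$ be the component of $\mathbb Z^2\setminus Y_0$ that contains one of these sides. Every site outside $U$ that is adjacent to $U$ belongs to $Y_0$. So the complement of $U$ is a fort. Lemma 3(b), applied to each side, gives both normals as steps.

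(b) Let $Z_0$ be an infinite component of $Z$, and put $Z_1=Z_0\cap\{e\cdot x\le-c-|e|\}$. Let $F$ be the finite set of sites of $Z_0\setminus Z_1$ adjacent to $Z_1$. Every site of $Z_1$ burns, and all its burnt neighbors lie in $Z_1\cup F$. The assertion follows by induction on the burning time. ∎

*Proof of Lemma 6.* Use orthonormal coordinates $(x_1,x_2)$ in which $I$ starts at the origin and $\theta$ points along the positive first axis. No $e$ with $e\cdot\theta<0$ is a step.

*Case 1: all these vectors are forced.* Each strategy forces $(-1,-\sigma)$ for an open interval of values of $\sigma$, and finitely many such intervals cover $\mathbb R$. So there is $\sigma_0>0$ such that one strategy $\kappa_+$ works for all $\sigma\ge\sigma_0$, and one strategy $\kappa_-$ works for all $\sigma\le-\sigma_0$.

Letting $\sigma\to\infty$, we see that no cycle of $\kappa_+$ increases $x_2$. Hence a walk along $\kappa_+$ increases $x_2$ by at most $m^2$. The symmetric statement holds for $\kappa_-$.

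By compactness, there is $\ell$ such that for each $|\sigma|\le\sigma_0$ some strategy decreases $x_1+\sigma x_2$ by at least 2 along every walk of length $\ell$. At $\sigma=\pm\sigma_0$ we use $\kappa_\pm$. Let $\rho=\sigma_0\ell^2$. Define $g$ by $g(0)=0$ and
$$g'(a)=\sigma_0\max\big(-1,\min(1,a/\rho)\big).$$

Start at a site of $A\cap I$ and walk in blocks of $\ell$ moves. In each block, use the strategy for $\sigma=g'(x_2)$, evaluated at the start of the block. As long as $A$ holds at the current site, we can choose the next site in $A$.

Each block decreases $x_1+g(x_2)$ by at least $2-\sigma_0\ell^2/2\rho\ge1$. Consecutive blocks that start in $x_2\ge\rho$ all use $\kappa_+$, and symmetrically for $x_2\le-\rho$. Therefore $|x_2|\le\rho+2\ell+m^2$ throughout, and $x_1$ never exceeds its initial value by more than $\ell$.

For large $W$, the walk thus stays in $A\cap I^W$ until it reaches $x_1\le0$. At that moment it is within distance $W$ of the start of $I$. So in this case no set $A$ satisfies the hypotheses.

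*Case 2: some $e$ with $e\cdot\theta<0$ is not forced.* We may take $e$ rational, and apply Lemma 5. Both normals of the resulting direction are steps, so that direction is a positive multiple of $\theta$.

Place two $\Lambda$-translates of $(F,Z_1)$ at bounded distance from the start of $I$, one strictly on each side of its line. Take $W$ large enough that both copies of $F$, and the starts of both paths, are within $W/2$ of the start of $I$, and that both copies of $Z_1$ are within $W/2$ of the half-line extending $I$.

The set $A\cap I^W$ avoids both copies of $F$. Its sites in the copies of $Z_1$ are far from the endpoints of $I$, so they lie in $I^{W/2}$ and the set holds there. By Lemma 5(b), it avoids both paths.

These paths, together with the balls around the endpoints, enclose the given site of $A\cap I$. Its component in $A$ therefore lies in $I^W$, and is a fort. If $I$ were a segment, this fort would be finite, contrary to recurrence. ∎

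## Appendix B. Searching for a trap in a strip

*Proof of Lemma 8.* We first compute the data attached to each pattern. The cones of steps are found by linear programming.

To test for forts, we use the game of [13, Proposition 3.2], played on the torus with displacements as weights. At $x$, the first player deletes at most $d(x)$ tight edges. The second player follows a remaining tight edge, or stays in place if there is none. A finite fort exists if and only if, from some site, the first player can keep all plays in a common bounded set. Indeed, a fort provides such a way of playing, and conversely the sites visited by all plays form a fort. In the same way, a fort near a rational line $q^\perp$ exists if and only if the first player can keep $q\cdot x$ bounded.

Both questions are decidable by [6]: in a finite game with integer vector weights, one can decide whether the first player can keep all coordinates of the accumulated weight above a common constant. Here we record each relevant coordinate with both signs.

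We can therefore compute the directions guarded by each pattern. On a given rational line through $0$, we can also compute the stops, which form a periodic set of points and intervals. Hence we can compute the interval of exposed slopes on that line.

We now express the existence of the trap in the first-order theory of $(\mathbb R,\mathbb Z,+,<)$, which is decidable [17].

**The unknowns.** Use unimodular coordinates $p=(\xi,\zeta)$ with $\zeta=p\cdot r$. The polygon has at most two vertices at each height in $\frac1N\mathbb Z\cap[-5,5]$. We enumerate the possible sequences of heights $\zeta_i$ of its vertices in counterclockwise order, regarding a segment as having two opposite edges. The unknowns are the $\xi_i\in\frac1N\mathbb Z$.

Let $\mathcal D$ be a finite set of rational lines through $0$. It contains the horizontal direction, the directions of the lines of $\mathcal A$, and the generators of all cones of steps. Since the heights are fixed, each of the following is a Boolean combination of linear conditions on the $\xi_i$:

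- the vertices are in convex position, and $0\in B$;
- condition (S) holds at $0$, which is necessary because no direction is safe there;
- each edge direction lies on a prescribed ray of $\mathcal D$, or in a prescribed open sector between consecutive rays.

We impose the first two conditions and enumerate the possibilities for the third.

**The condition at one point.** Call a nonzero $p\in\partial B\cap\mathcal P$ *bad* if it fails both (S) and (G).

An unsafe direction at $p$ is normal to an edge that contains $[0,p]$, with $p$ exposed. Then $[0,p]\subset\mathcal P$. Since (S) holds at $0$, such an edge lies along a line of $\mathcal D$. On these finitely many lines we know the exposed slopes. So the presence of unsafe directions is definable.

Given this information, whether $p$ is bad depends only on its face in $\mathcal A$ and on the enumerated positions of the edges through it. Indeed, (S) compares these edges with the directions of the cells through $p$. Condition (G) asks whether the safe part of $\Sigma_p$ meets certain cones bounded by normals to $\mathcal D$.

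**Quantifying over the boundary.** There is no difficulty at the vertices. An edge is parametrized linearly if its direction is in $\mathcal D$, or if its vector belongs to a fixed finite set.

There remain the sufficiently long edges whose direction is not in $\mathcal D$. The bad points in the interior of such an edge are its nonzero points in a known periodic union $Y$ of faces of $\mathcal A$. The points of the edge at heights in $\frac1N\mathbb Z$ are fixed rational combinations of its endpoints, so we test them directly.

Consider an open horizontal slab between two consecutive such heights. It contains no vertex of $\mathcal A$, so every face that meets it crosses it from bottom to top. The faces have computably bounded diameter, and the arrangement is invariant under $\xi\mapsto\xi+1$.

Hence, if the edge is longer than a computable constant, it meets a translate of every face in every slab that it crosses. It then avoids $Y$ in such a slab if and only if $Y$ misses the slab. This condition does not involve the unknowns.

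The existence of the trap is therefore a computable finite disjunction of first-order sentences. ∎
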